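\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title{Time-modulated high-contrast resonators:\\ a short proof of the capacitance matrix approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a crystal of high-contrast resonators is modulated periodically in time, its subwavelength quasifrequencies are approximated by those of a finite system of ordinary differential equations. This capacitance matrix approximation is due to Ammari and Hiltunen. We give a short proof of it, based on one static elliptic estimate applied in a Sobolev norm of negative order in time. The proof shows that the modulated densities drop out of the limiting system. The system as originally printed is equivalent to the one obtained here when these densities are proportional to each other. We show by an example that in general it has to be corrected.
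\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2000):} 35J05, 35L05, 35P20.

\section{Introduction}

An inclusion that is much less dense than its surroundings resonates at wavelengths far greater than its size. For a crystal of such inclusions, the lowest bands are determined to leading order by the eigenvalues of a capacitance matrix \cite{AFLYZ,ADH}. If the material parameters also vary periodically in time, frequencies are replaced by quasifrequencies, and each mode consists of infinitely many coupled harmonics.

Ammari and Hiltunen \cite[Theorem 4.2]{AH} extended the capacitance matrix approximation to this setting. Their theorem replaces the wave equation by a system of Hill equations, one for each resonator in the unit cell. It has since been used to study non-reciprocity, edge modes and transmission \cite{ACH,AC,ACZ}.

The proof in \cite{AH} works with the coupled Helmholtz equations for the harmonics. It shows that certain convolutions of the harmonics are nearly constant in each resonator, represents the exterior fields by quasiperiodic single layer potentials, expands these at low frequency, and sums a truncated Fourier series. We know of no other proof in dimensions two and three; the survey \cite{ADH} refers to this one. The one-dimensional analogue in \cite{ACHR} starts from the same lemma on convolutions.

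In this work we stay in the time domain. We subtract from the wave the harmonic function that has the same mean value on each resonator. The mean values then satisfy the limiting system exactly, with the flux of the remainder as a source. A static elliptic estimate bounds this flux. Since we measure it in a norm of order $-2$ in time, the high harmonics need no separate treatment. No layer potentials, low-frequency expansions or convolutions are needed. The argument also settles two points left implicit in \cite{AH}: the uniformity of the estimates in the contrast, and the passage from an approximate solution of the limiting system to a nearby quasifrequency.

The use of the mean values as unknowns, in place of layer potentials, goes back to the variational approach of Feppon and Ammari \cite{FA}; see \cite{AK} for several static resonators. Estimating in negative norms by duality is the classical method of transposition \cite{LM}. Our contribution is to combine the two in the present problem.

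Two comments on the statement are needed. First, \emph{the system printed in \cite{AH} is not correct for all modulations}, and we prove the theorem with the corrected system. The two systems have the same quasifrequencies whenever the densities of the resonators are proportional to each other. For other modulations they may have none in common. The corrected system does not contain the modulated densities, a feature found in one dimension in \cite[Theorem 5.3 and Remark 5.1]{ACHR}. Second, as in the proof in \cite{AH}, the assertion is that every subwavelength quasifrequency is close to a quasifrequency of the system. We do not prove that exact Bloch solutions exist, which is not known in general for wave equations with time-periodic coefficients \cite{NHA}.

Section~\ref{sec:problem} fixes the setting and contains the static estimate. The theorem is proved in Section~\ref{sec:cap} and compared with its printed form in Section~\ref{sec:density}. Appendix~\ref{sec:converse}, which is not needed for the theorem, gives a converse for the initial value problem.

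\section{Problem formulation and preliminary theory}\label{sec:problem}

This section introduces the wave equation, the norms in which we estimate its solutions, and the capacitance matrix.

\subsection{Problem formulation}

Let $Y$ be the unit cell of a lattice $\Lambda\subset\R^d$, with $d=2$ or $3$. Let $D_1,\dots,D_N$ be connected Lipschitz domains whose closures are disjoint and lie in the interior of $Y$. Put $D=\bigcup_iD_i$ and $E=Y\setminus\overline D$. We consider
\begin{equation}\label{eq:wave}
\p_t\big(\kappa^{-1}\p_tu\big)-\nabla\cdot\big(\rho^{-1}\nabla u\big)=0,
\qquad
(\kappa,\rho)=\begin{cases}(\kappa_0,\rho_0)&\text{in }E,\\ \big(\kappa_\rr\kappa_i(t),\,\rho_\rr\rho_i(t)\big)&\text{in }D_i,\end{cases}
\end{equation}
with the coefficients extended $\Lambda$-periodically. The real functions $\rho_i\in C^2(\R)$ and $\kappa_i\in C^1(\R)$ have period $T=2\pi/\Omega$. The contrast is $\delta=\rho_\rr/\rho_0$, and the wave speeds are $v_0=\sqrt{\kappa_0/\rho_0}$ and $v_\rr=\sqrt{\kappa_\rr/\rho_\rr}$.

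As in \cite[Section 4.1]{AH}, the modulation frequency $\Omega$ is of order $\sqrt\delta$ and we look for quasifrequencies $\omega=O(\sqrt\delta)$. The modulations may depend on $\delta$. Precisely, we assume that for some $K$ independent of $\delta$,
\begin{equation}\label{eq:hyp}
K^{-1}\le v_0,\ v_\rr,\ \rho_i,\ \kappa_i,\ \frac{\Omega}{\sqrt\delta}\le K,
\qquad |\rho_i'|,\ |\rho_i''|,\ |\kappa_i'|\le K,
\qquad |\omega|\le K\sqrt\delta .
\end{equation}
In \cite{AH}, $1/\rho_i$ and $1/\kappa_i$ are trigonometric polynomials in $\Omega t$ of degree $O(\delta^{-\gamma/2})$ with $\gamma<1$. In that case the bounds on the derivatives follow from the other bounds by Bernstein's inequality.

Throughout, $\delta$ is sufficiently small, and $a\lesssim b$ means that $a$ is at most $b$ times a constant depending only on $K$, $Y$ and $D$.

\subsection{Bloch solutions and Sobolev norms in time}

A function $f(t)$ with values in a Hilbert space $H$ is \emph{$\omega$-quasiperiodic} if $e^{-\iu\omega t}f$ is $T$-periodic. We then write
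\begin{equation}
f(t)=\sum_{n\in\Z}f_ne^{\iu(\omega+n\Omega)t},\qquad
\|f\|_{s,H}^2=\sum_{n\in\Z}(1+n^2\Omega^2)^s\|f_n\|_H^2,\qquad s\in\{-2,\dots,2\}.
\end{equation}
This is the $H^s$-norm of $e^{-\iu\omega t}f$ for the measure $\mathrm{d}t/T$. We omit $H$ when it is $L^2(Y)$ or $\mathbb{C}^N$. We shall use three elementary inequalities:
\begin{equation}\label{eq:norms}
\|\p_tf\|_{s-1,H}\lesssim\|f\|_{s,H},\qquad
\|bf\|_{s,H}\lesssim\|f\|_{s,H},\qquad
\|f\|_{0,H}\lesssim\|f\|_{-2,H}+\|\p_tf\|_{-1,H}.
\end{equation}
In the second, $b(t)$ is $T$-periodic and its derivatives of orders $0,\dots,|s|$ are $\lesssim1$ in modulus. It follows from Leibniz' rule for $s\ge0$ and by duality for $s<0$. The other two hold term by term; for the third, note that $|\omega+n\Omega|\ge|n\Omega|/2$ when $|n\Omega|\ge1$.

For $\alpha\in\R^d$, let $H^1_\alpha$ be the space of $v\in H^1_{\mathrm{loc}}(\R^d)$ such that $e^{-\iu\alpha\cdot x}v$ is $\Lambda$-periodic, with the norm of $H^1(Y)$. A \emph{Bloch solution} with quasifrequency $\omega$ is a nonzero $\omega$-quasiperiodic weak solution $u$ of \eqref{eq:wave}, with values in $H^1_\alpha$ and $\|u\|_{0,H^1}<\infty$. It satisfies
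\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
\Delta u&=v_0^{-2}\,\p_t^2u&&\text{in }E,\\
\Delta u&=v_\rr^{-2}\,\rho_i\,\p_t\big(\kappa_i^{-1}\p_tu\big)&&\text{in }D_i,\\
\p_\nu u|_-&=\delta\rho_i\,\p_\nu u|_+&&\text{on }\p D_i,
\end{aligned}\right.
\end{equation}
as distributions in $t$. Here $\nu$ points out of $D$, and $|_+$ and $|_-$ are the limits from $E$ and from $D$. The Laplacian is always taken separately on the two sides of $\p D$. By \eqref{eq:norms} and \eqref{eq:strong}, $\|\Delta u\|_{-2}$ is finite. Green's formula therefore defines $\p_\nu u|_\pm$ with values in $H^{-1/2}=H^{-1/2}(\p D)$ and with finite norm $\|\cdot\|_{-2,H^{-1/2}}$.

The following is \cite[Definition 2.1]{AH}, with the normalization chosen in \cite[Section 4.1]{AH}. Continuity in $\delta$ is also required there, but we do not need it.

\begin{defn}\label{def:sub}
We call $\omega=\omega(\delta)$ a \emph{subwavelength quasifrequency} if there are corresponding Bloch solutions $u$, normalized by $\|u_0\|_{H^1(Y)}=1$, and integers $M=M(\delta)\ge0$ such that
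\begin{equation}
M\Omega\to0\qquad\text{and}\qquad\sum_{|n|>M}\|u_n\|_{L^2(Y)}\to0\qquad\text{as }\delta\to0.
\end{equation}
\end{defn}

\subsection{The capacitance matrix and a static estimate}

Let $V_j\in H^1_\alpha$ be equal to $1$ on $D_j$, equal to $0$ on the other resonators, and harmonic in $E$. The capacitance matrix $C^\alpha$ is the Hermitian matrix with entries
\begin{equation}\label{eq:cap}
C^\alpha_{ij}=-\int_{\p D_i}\p_\nu V_j|_+\dx\sigma=\int_E\nabla V_j\cdot\nabla\overline{V_i}\dx x .
\end{equation}
For $\alpha\ne0$ this is the matrix of \cite{AH}, where $V_j$ appears as the single layer potential with density $\p_\nu V_j|_+$. Since $V_j$ has no more Dirichlet energy than a fixed cut-off function, $\|V_j\|_{H^1(Y)}$, $\|\p_\nu V_j|_+\|_{H^{-1/2}}$ and $|C^\alpha_{ij}|$ are all $\lesssim1$.

The next lemma is the usual estimate for a Neumann problem in $D$, followed by the one for a Dirichlet problem in $E$.

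\begin{lem}\label{lem:static}
If $w\in H^1_\alpha$ has mean zero on each $D_i$ and $\Delta w\in L^2(Y)$, then
\begin{equation}
\|w\|_{H^1(Y)}+\big\|\p_\nu w|_+\big\|_{H^{-1/2}}\lesssim\|\Delta w\|_{L^2(Y)}+\big\|\p_\nu w|_-\big\|_{H^{-1/2}} .
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $R$. Poincar\'e's inequality and Green's formula in each $D_i$ give
\[
\|w\|_{H^1(D)}^2\lesssim\|\nabla w\|_{L^2(D)}^2\lesssim R\,\|w\|_{H^1(D)}.
\]
Hence $w|_D$ has an extension $\widetilde w\in H^1_\alpha$, vanishing near $\p Y$, with $\|\widetilde w\|_{H^1(Y)}\lesssim R$. The function $h=w-\widetilde w$ vanishes on $D$, so Poincar\'e's inequality and Green's formula in $E$ give
\[
\|h\|_{H^1(Y)}^2\lesssim\int_E|\nabla h|^2=-\int_E\Delta w\,\overline h-\int_E\nabla\widetilde w\cdot\nabla\overline h\lesssim R\,\|h\|_{H^1(Y)}.
\]
The terms on $\p Y$ cancel by quasiperiodicity. Thus $\|w\|_{H^1(Y)}\lesssim R$. Finally, Green's formula bounds $\|\p_\nu w|_+\|_{H^{-1/2}}$ by a constant times $\|\nabla w\|_{L^2(E)}+\|\Delta w\|_{L^2(E)}$.
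\end{proof}

\section{Resonator-modulated systems}

We first prove the approximation, and then discuss how it depends on the densities.

\subsection{Capacitance matrix formulation}\label{sec:cap}

For functions $c(t)$ with values in $\mathbb{C}^N$, define
\begin{equation}
\Lop c=\delta^{-1}(Ac')'+C^\alpha c,\qquad A(t)=\operatorname{diag}\left(\frac{|D_i|}{v_\rr^2\kappa_i(t)}\right).
\end{equation}
Let $\Sigma\subset\mathbb{C}$ be the set of quasifrequencies of the system $\Lop c=0$. Given a Bloch solution $u$, we write
\begin{equation}\label{eq:split}
c_i(t)=\frac1{|D_i|}\int_{D_i}u(x,t)\dx x,\qquad u=\sum_{j=1}^Nc_jV_j+w .
\end{equation}

\begin{lem}\label{lem:pde}
Every Bloch solution satisfies
\begin{equation}
\|w\|_{-2,H^1}+\|\Lop c\|_{-2}\lesssim\|\p_tu\|_{-1}+\delta\|u\|_0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta w=\Delta u$ and $\p_\nu w|_-=\p_\nu u|_-$. Hence \eqref{eq:strong} and \eqref{eq:norms} give
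\[
\|\Delta w\|_{-2}\lesssim\|\p_tu\|_{-1},\qquad
\big\|\p_\nu w|_-\big\|_{-2,H^{-1/2}}\lesssim\delta\|u\|_0+\delta\big\|\p_\nu w|_+\big\|_{-2,H^{-1/2}} .
\]
Apply Lemma~\ref{lem:static} to each harmonic $w_n$, square, and sum with the weights $(1+n^2\Omega^2)^{-2}$. The last term above is finite and is absorbed by the left-hand side, so that
\[
\|w\|_{-2,H^1}+\big\|\p_\nu w|_+\big\|_{-2,H^{-1/2}}\lesssim\|\p_tu\|_{-1}+\delta\|u\|_0 .
\]
Now integrate the second line of \eqref{eq:strong} over $D_i$ and use the third. The factor $\rho_i$ cancels, and we get
\[
\delta^{-1}(Ac')'_i=\int_{\p D_i}\p_\nu u|_+\dx\sigma=-(C^\alpha c)_i+\int_{\p D_i}\p_\nu w|_+\dx\sigma .
\]
Thus $(\Lop c)_i$ is the flux of $w$ through $\p D_i$, which has just been estimated.
\end{proof}

The second lemma concerns only ordinary differential equations. In terms of $y=(\phi,\delta^{-1/2}A\phi')$, the equation $\Lop\phi=g$ reads
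\begin{equation}\label{eq:first}
y'=\sqrt\delta\,\big(By+(0,g)\big),\qquad B=\begin{pmatrix}0&A^{-1}\\-C^\alpha&0\end{pmatrix}.
\end{equation}
Let $X(t)$ be the fundamental matrix with $X(0)=I$, and let $\W=X(T)$. Then $\mu\in\Sigma$ if and only if $e^{\iu\mu T}$ is an eigenvalue of $\W$. Since $\sqrt\delta\,T\lesssim1$, Gronwall's inequality gives $|X^{\pm1}|\lesssim1$ on $[0,T]$. For $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ the matrix $JB$ is Hermitian, so $\W^*J\W=J$. Therefore $\Sigma$ is invariant under complex conjugation.

\begin{lem}\label{lem:ode}
If $c$ is $\omega$-quasiperiodic and $\|c\|_0=1$, then $\dist(\omega,\Sigma)\lesssim\sqrt\delta\,\|\Lop c\|_{-2}^{1/(2N)}$.
\end{lem}

\begin{proof}
Put $z=e^{\iu\overline\omega T}$ and $p=|\det(zI-\W)|$, so that $p\lesssim1$. We claim that $p\lesssim\|\Lop c\|_{-2}$, and may assume $p>0$. Let $g=e^{\iu(\overline\omega-\omega)t}c$. By variation of constants, $\Lop\phi=g$ has an $\overline\omega$-quasiperiodic solution, determined by
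\[
(zI-\W)\,y(0)=\sqrt\delta\,\W\int_0^TX^{-1}(0,g)\dx t .
\]
The right-hand side is $\lesssim1$, so Cramer's rule gives $|y|\lesssim1/p$ on $[0,T]$. By \eqref{eq:first} and the bound on $\kappa_i'$, it follows that $\|\phi\|_2\lesssim1/p$, where the norm is formed with $\overline\omega$ in place of $\omega$. Since $c\cdot\overline\phi$ is $T$-periodic, we can integrate by parts without boundary terms:
\[
1=\frac1T\int_0^Tc\cdot\overline{\Lop\phi}\dx t=\frac1T\int_0^T\Lop c\cdot\overline\phi\dx t\le\|\Lop c\|_{-2}\|\phi\|_2\lesssim\frac{\|\Lop c\|_{-2}}p .
\]
This proves the claim.

One of the $2N$ eigenvalues of $\W$ lies within $p^{1/(2N)}$ of $z$. Its modulus and that of $z$ are bounded above and below. It can therefore be written as $e^{\iu\mu T}$ with $T|\mu-\overline\omega|\lesssim p^{1/(2N)}$. As $\overline\mu\in\Sigma$ and $1/T\lesssim\sqrt\delta$, the lemma follows.
\end{proof}

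Together, the two lemmas give the main result.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}, and let $\omega$ be a subwavelength quasifrequency of \eqref{eq:wave}. Then, as $\delta\to0$, $\omega$ lies within $o(\sqrt\delta)$ of a quasifrequency of the system
\begin{equation}\label{eq:ODE}
\sum_{j=1}^NC^\alpha_{ij}c_j(t)=-\frac{|D_i|\rho_\rr}{\delta\kappa_\rr}\,\frac{\mathrm{d}}{\mathrm{d}t}\left(\frac1{\kappa_i(t)}\frac{\mathrm{d}c_i}{\mathrm{d}t}\right),\qquad i=1,\dots,N.
\end{equation}
More precisely, $\eta=\delta+\|\p_tu\|_{-1}/\|u\|_0$ tends to zero, and in the notation \eqref{eq:split},
\begin{equation}\label{eq:rate}
\dist(\omega,\Sigma)\lesssim\sqrt\delta\,\eta^{1/(2N)},\qquad\|w\|_0\lesssim\eta\|u\|_0 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pde} and \eqref{eq:norms}, $1=\|u_0\|_{H^1(Y)}\lesssim\|c\|_0+\|w\|_{-2,H^1}\lesssim\|u\|_0$. Splitting the Fourier series at $|n|=M$, we find
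\[
\|\p_tu\|_{-1}\lesssim\big(|\omega|+M\Omega\big)\|u\|_0+\sum_{|n|>M}\|u_n\|_{L^2(Y)}=o(1)\,\|u\|_0 .
\]
Thus $\eta\to0$. The map $u\mapsto w$ is bounded on $L^2(Y)$ and independent of $t$, so $\|\p_tw\|_{-1}\lesssim\eta\|u\|_0$. Lemma~\ref{lem:pde} and the third inequality of \eqref{eq:norms} now give $\|w\|_0\lesssim\eta\|u\|_0$. For small $\eta$, \eqref{eq:split} then forces $\|u\|_0\lesssim\|c\|_0$. Hence $\|\Lop c\|_{-2}\lesssim\eta\|c\|_0$ by Lemma~\ref{lem:pde}, and we apply Lemma~\ref{lem:ode} to $c/\|c\|_0$.
\end{proof}

\begin{rmk}
The constants do not depend on $\alpha$, and the value $\alpha=0$, excluded in \cite{AH}, is allowed. Definition~\ref{def:sub} was used only to show that $\eta\to0$. The estimates \eqref{eq:rate} hold for every Bloch solution with $\eta$ small, however it is normalized.
\end{rmk}

\subsection{The role of the density}\label{sec:density}

The system printed in \cite[Theorem 4.2]{AH} is
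\begin{equation}\label{eq:printed}
\sum_{j=1}^NC^\alpha_{ij}\widetilde c_j=-\frac{|D_i|\rho_\rr}{\delta\kappa_\rr}\,\frac1{\rho_i}\,\frac{\mathrm{d}}{\mathrm{d}t}\left(\frac1{\kappa_i}\frac{\mathrm{d}(\rho_i\widetilde c_i)}{\mathrm{d}t}\right).
\end{equation}
The periodic substitution $c_i=\rho_i\widetilde c_i$ preserves quasifrequencies. It turns \eqref{eq:printed} into \eqref{eq:ODE} with $C^\alpha_{ij}$ replaced by $\widetilde C_{ij}(t)=C^\alpha_{ij}\,\rho_i(t)/\rho_j(t)$. The extra factor enters in the step after \cite[Lemma 4.1]{AH}. There $u/\rho_i$ is written as a single layer potential, and its values on $\p D_j$, $j\ne i$, are taken to be those of $u/\rho_j$.

\begin{prop}\label{prop:compare}
\emph{(i)} If the ratios $\rho_i/\rho_j$ are constant in time, then \eqref{eq:ODE} and \eqref{eq:printed} have the same quasifrequencies, and Theorem~\ref{thm:main} holds with either system.

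\emph{(ii)} There is an example satisfying the hypotheses of \cite{AH}, with $N=2$ and $\alpha\ne0$, in which the two sets of quasifrequencies are separated by a fixed positive multiple of $\sqrt\delta$. In this example no quasifrequency of \eqref{eq:printed} is, to leading order, a subwavelength quasifrequency of \eqref{eq:wave}.
\end{prop}

\begin{proof}
In case (i), $\widetilde C$ is conjugate to $C^\alpha$ by a constant diagonal matrix, which commutes with $A$.

For (ii), take two balls of equal volume. At $\alpha=0$ we have $V_1+V_2=1$, so $C^0_{12}=-C^0_{11}<0$. The matrix $C^\alpha$ is continuous in $\alpha$, because $e^{-\iu\alpha\cdot x}V_j$ solves a uniformly coercive problem on a fixed space, with data continuous in $\alpha$. We can thus fix $\alpha\neq0$ with $C^\alpha_{12}\ne0$. For $0<\varepsilon<1$ and $\theta>0$, let
\[
v_\rr^2=|D_1|,\qquad T=\frac\theta{\sqrt\delta},\qquad\kappa_1=\kappa_2=\rho_2=1,\qquad\rho_1(t)=\frac1{1+\varepsilon\cos\Omega t}.
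\]
In the variable $\tau=\sqrt\delta\,t$, the two systems are $\ddot c+C^\alpha c=0$ and $\ddot c+\widetilde Cc=0$. They have period $\theta$ and do not depend on $\delta$. Let $\W$ and $\widetilde\W$ be their monodromy matrices, and let $\langle\cdot\rangle$ denote the mean over a period. As $\theta\to0$,
\[
\frac{\W-I}\theta\to\begin{pmatrix}0&I\\-C^\alpha&0\end{pmatrix},\qquad
\frac{\widetilde\W-I}\theta\to\begin{pmatrix}0&I\\-\langle\widetilde C\rangle&0\end{pmatrix}.
\]
Since $\langle\rho_1\rangle=(1-\varepsilon^2)^{-1/2}$ and $\langle1/\rho_1\rangle=1$, we have for every $\lambda$
\[
\det(C^\alpha-\lambda I)-\det(\langle\widetilde C\rangle-\lambda I)=\big((1-\varepsilon^2)^{-1/2}-1\big)|C^\alpha_{12}|^2\ne0 .
\]
So the two limits have no common eigenvalue. For a small fixed $\theta$, neither do $\W$ and $\widetilde\W$. Returning to the variable $t$ gives the separation, and the last assertion follows from Theorem~\ref{thm:main}.
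\end{proof}

\begin{rmk}
Part (i) covers a single resonator per cell, and arbitrary modulations of the bulk moduli at constant densities. When only the densities are modulated, Theorem~\ref{thm:main} shows that the subwavelength quasifrequencies are the static ones to leading order, modulo $\Omega$. This applies to the trimer lattice of \cite[Section 4.2.2]{AH}.
\end{rmk}

\section{Concluding remarks}

We have derived the capacitance matrix approximation for time-modulated resonators from one flux identity, one static elliptic estimate and the variation of constants formula. The proof needs only Lipschitz boundaries, is uniform in the quasimomentum, and comes with an error bound. It also explains why the modulated density is absent at leading order: the same factor $\rho_i(t)$ multiplies the interior equation and the transmission condition. Whether each quasifrequency of \eqref{eq:ODE} is approximated by that of an exact Bloch solution is not decided here.

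\begin{appendices}
\section{The initial value problem}\label{sec:converse}

We show that every solution of \eqref{eq:ODE} is followed by a solution of the wave equation for any fixed number of periods. In particular, every quasifrequency in $\Sigma$ is realized over such times. We assume in addition that $|\rho_i'|,|\kappa_i'|\le K\sqrt\delta$, as is the case for fixed functions of $\Omega t$. Define the energy
\[
\En[f](t)=\rho_0\int_Y\big(\kappa^{-1}|\p_tf|^2+\rho^{-1}|\nabla f|^2\big)\dx x .
\]

\begin{prop}
Let $c$ solve \eqref{eq:ODE} with $|c(0)|+\delta^{-1/2}|c'(0)|=1$, and put $U=\sum_jc_jV_j$. Let $u$ be the finite-energy solution of \eqref{eq:wave} in $H^1_\alpha$ with the same Cauchy data as $U$ at $t=0$. Then, for each fixed $k$, we have $\En[u-U]=O(\delta)$ on $[0,kT]$. For fixed $\alpha\ne0$, the energy $\En[U]$ is of order one on this interval.
\end{prop}

\begin{proof}
We let constants depend on $k$. By \eqref{eq:first}, $|c|+\delta^{-1/2}|c'|$ is bounded above and below on $[0,kT]$, and $|c''|\lesssim\delta$. This gives the last assertion, since $C^\alpha$ is positive definite for $\alpha\ne0$.

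Let $\varphi\in H^1_\alpha$ have mean $\varphi_i$ on $D_i$. Green's formula and \eqref{eq:ODE} give
\[
\rho_0\int_Y\big(\p_t(\kappa^{-1}\p_tU)\,\overline\varphi+\rho^{-1}\nabla U\cdot\nabla\overline\varphi\big)
=v_0^{-2}\int_E\p_t^2U\,\overline\varphi-\sum_{i=1}^N\int_{\p D_i}\p_\nu U|_+\,\overline{(\varphi-\varphi_i)}\dx\sigma .
\]
The first term on the right is $O(\delta)\|\varphi\|_{L^2(E)}$. The second is $O(1)\|\nabla\varphi\|_{L^2(D)}$, and its time derivative for fixed $\varphi$ is $O(\sqrt\delta)\|\nabla\varphi\|_{L^2(D)}$.

Write $\En=\En[u-U]$, so that $\|\nabla(u-U)\|_{L^2(D)}\lesssim\sqrt{\delta\En}$. We test the equation for $u-U$ with $\p_t(u-U)$ and integrate the boundary term by parts in time. This is justified on the Galerkin approximations, which converge to the unique finite-energy solution \cite[Chapter XVIII, \S5]{DL}. We obtain
\[
\En(t)\lesssim\sqrt{\delta\En(t)}+\int_0^t\big(\sqrt\delta\,\En+\delta\sqrt\En\big)\dx s,
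\qquad\text{hence}\qquad
\En(t)\lesssim\delta+\sqrt\delta\int_0^t\En\dx s .
\]
Since $\sqrt\delta\,kT\lesssim1$, Gronwall's inequality completes the proof.
\end{proof}
\end{appendices}

\end{document}
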